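\documentclass[11pt,DIV10,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rees}{\mathrm{Rees}}
\newcommand{\LocRees}{\mathrm{LocRees}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}

\title{The number of Rees extensions needed to synthesize a finite monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every finite monoid can be assembled from its groups by Rees extensions. Diekert and Walter showed that exponentially many extensions suffice, and that they can be taken to be local. We prove that a monoid with $n$ elements needs at most $8n$ Rees extensions. This is optimal up to the constant factor. If intermediate monoids may not be reused, $O(n^2)$ extensions suffice. Local Rees extensions behave differently. Diekert and Fleischer asked whether local decomposition trees have polynomial size, whether the known exponential bound is optimal, and what happens for commutative monoids. We answer all three questions. The worst-case size lies between $2^{\Omega(\sqrt n)}$ and $2^{O(n^{4/5}\log n)}$, and for commutative monoids it is $2^{\Theta(\sqrt n)}$.
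\end{abstract}

\section{Introduction}\label{sec:intro}

Sch\"utzenberger proved that a language is star-free if and only if its syntactic monoid is finite and has no nontrivial subgroup \cite{Sch65}. Later he turned to the classes $\overline{\bfH}$ of finite monoids whose subgroups lie in a variety of groups $\bfH$, and he described their languages in the Abelian case \cite{Sch74}. To study such a class one wants to build its members from groups without creating new groups on the way. Wreath products do create new groups. Rees extensions, which underlie the synthesis theorem of Rhodes and Allen \cite{RA73}, do not \cite{AK16}.

Diekert and Walter \cite{DW16} extended Sch\"utzenberger's description to every $\bfH$. The algebraic side of their argument is a quantitative synthesis theorem: a monoid with $n$ elements is obtained from its groups in fewer than $2^n$ steps. Each step is a \emph{local} Rees extension, which combines a proper submonoid with a local divisor. The steps form a binary tree, and Walter reduced its size to $O(3^{n/3})$ \cite{Wal16}. Diekert and Fleischer \cite{DF17} then asked whether this bound is optimal and whether a polynomial bound holds. They noted a polynomial bound for commutative monoids with a fixed number of generators and asked what happens when that number is not fixed.

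We first determine the cost of synthesis when arbitrary Rees extensions are allowed. It is linear in $n$, and a tree of quadratic size always exists. We then show that locality has a superpolynomial price, already for commutative monoids without nontrivial subgroups. The price is subexponential for all monoids.

The linear construction descends through the $\cJ$-classes. Multiplying out maximal factors which stay inside one $\cJ$-class is a device from proofs of Simon's factorization forest theorem \cite{Sim90,Kuf08}. Absorbing the powers of one letter into the following letter is Lazard elimination, see \cite{Lot83}. We show that each of these operations costs a constant number of Rees extensions once two auxiliary monoids have been built. Our upper bounds for local trees use the splitting step of \cite{DW16} with a suitable choice of the generator. The main point there is that a branch along which the monoids shrink slowly can discard generators only rarely.

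These results concern the algebraic part of \cite{DW16}; they give no new characterization of a class of languages. For local trees of noncommutative monoids we also fall short of a tight bound: the correct exponent between $1/2$ and $4/5$ remains open.

\section{Preliminaries}\label{sec:prelim}

All monoids are finite, except for free monoids. A monoid \emph{divides} $M$ if it is a homomorphic image of a subsemigroup of $M$. The \emph{index} of $x\in M$ is the least $i\geq 0$ such that $x^i=x^{i+p}$ for some $p\geq1$, and the least such $p$ is its \emph{period}. The minimal ideal of $M$ is denoted by $K(M)$.

We use standard facts about Green's relations $\cR$, $\cL$, $\cJ$, $\cH$ in finite monoids, see \cite[Appendix A]{RS09}. If $xy\mathrel{\cJ}x$, then $xy\mathrel{\cR}x$, and dually. The $\cH$-classes in a $\cJ$-class have equal size. A $\cJ$-class $J$ is \emph{regular} if it contains an idempotent. This holds whenever $a,b,ab\in J$ for some $a,b$, and then every $\cR$-class and every $\cL$-class in $J$ contains an idempotent. If $P$ is a submonoid of $M$, then $P\cap K(M)$ is empty or equal to $K(P)$. Surjective homomorphisms map minimal ideals onto minimal ideals.

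{\bf Rees extensions.}
For monoids $N,L$ and a mapping $\rho:N\to L$, the monoid $\Rees(N,L,\rho)$ is the disjoint union of $N$ and $N\times L\times N$. It contains $N$ as a submonoid, and the remaining products are
\[
n\,(a,x,b)\,n'=(na,x,bn'),\qquad (a,x,b)(a',x',b')=(a,\,x\rho(ba')x',\,b').
\]
We write $\Rees(N,L,1)$ if $\rho$ is constantly $1$.

{\bf Local divisors.}
The \emph{local divisor} of $M$ at $c$ is the set $M_c=cM\cap Mc$ with the product $xc\circ cy=xcy$ and the identity $c$. The mapping $x\mapsto cx$ is a homomorphism from the submonoid $\{x\in M\mid cx\in Mc\}$ onto $M_c$. If $c$ is a nonunit, then $M_c$ consists of nonunits of $M$. See \cite{DK16} for background.

Every $z\in M_c$ with $z\mathrel{\cJ}c$ is a unit of $M_c$. Indeed, write $z=cx$ and $c=zt$. For $u\in M_c$ we have $u\circ z=ux$ and $uxt=u$. So $u\mapsto u\circ z$ is a permutation of $M_c$.

For a proper submonoid $N$ and a nonunit $c$ of $M$, the \emph{local Rees extension} $\LocRees(N,M_c)$ is $\Rees(N,M_c,\rho)$ with $\rho(x)=cxc$. If $N$ and $c$ generate $M$, then $M$ is a homomorphic image of $\LocRees(N,M_c)$ \cite{DW16}.

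\subsection{Syntheses and decomposition trees}

A \emph{synthesis} of $M$ is a sequence of monoids $M_1,\dots,M_k=M$ in which every term is either a group dividing $M$ or a divisor of a Rees extension of two earlier terms. The terms of the second kind are its \emph{steps}. By \cite[Lemma 1]{DW16}, all divisions can be postponed to the end, so a synthesis exhibits $M$ as a divisor of an iterated Rees extension of groups.

A \emph{decomposition tree} of $M$ is a binary tree labeled by monoids. Its root is $M$, its leaves are groups dividing $M$, and an inner node with left child $N$ and right child $L$ divides some $\Rees(N,L,\rho)$. The tree is \emph{local} if every inner node $M'$ divides a local Rees extension $\LocRees(N,M'_c)$ and has the children $N$ and $M'_c$. In \cite{DF17} it is also assumed that $N$ and $c$ generate $M'$. Our upper bounds respect this assumption and our lower bound does not use it.

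The two main results are as follows.

\begin{theorem}\label{thm:general}
Every monoid with $n$ elements has a synthesis with at most $8n$ steps and a decomposition tree with $n^2+O(n\log n)$ leaves. For every $n$ there is a monoid with $n$ elements all of whose syntheses have at least $n-1$ steps.
\end{theorem}

\begin{theorem}\label{thm:local}
Let $T(M)$ be the least number of leaves in a local decomposition tree of $M$.
\begin{enumerate}
\item\label{it:lower} For every $k\geq1$ there is a commutative aperiodic monoid $M$ with $k^2+k+2$ elements and $T(M)\geq\binom{2k}{k}$.
\item\label{it:comm} If $M$ is commutative and $\abs M=n$, then $T(M)\leq(n+1)\,e^{\pi\sqrt{2n/3}}$.
\item\label{it:upper} If $\abs M=n$, then $T(M)\leq 2^{O(n^{4/5}\log n)}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:general} is proved in Section~\ref{sec:linear}, and Theorem~\ref{thm:local} in Sections~\ref{sec:lower} and~\ref{sec:upper}.

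\section{A synthesis of linear length}\label{sec:linear}

Fix a monoid $M$ with $n\geq2$ elements and put $\ell=\lceil\log_2n\rceil$. We begin with two auxiliary monoids, one for storing elements of $M$ and one for counting.

The monoid $\Rees(N,\{1\},1)$ is at least twice as large as $N$. Hence $\ell$ steps lead from the trivial group to a monoid $S$ with $\abs S\geq n$. We identify $M$ with a subset of $S$, without regard to multiplication. For a monoid $N$ let $N^\sharp=\Rees(S,N,1)$. Its triples multiply by
\[
(a,x,b)(a',x',b')=(a,xx',b').
\]

A monoid $C$ is a \emph{counter} for $x\in M$ if it has an element $\hat x$ such that $\hat x^i=\hat x^j$ implies $x^i=x^j$ for all $i,j\geq0$.

\begin{lemma}\label{lem:counter}
A common counter for all $x\in M$ can be obtained in at most $2n$ steps from $S$ and groups dividing $M$. For a single $x\in M$, a counter can be obtained by a tree with at most $n$ leaves, all of them groups dividing $M$.
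\end{lemma}

\begin{proof}
It suffices that $\hat x$ has the same period as $x$ and at least the same index. In $\Rees(N,L,\rho)$ we have
\begin{equation}\label{eq:shift}
(a,1,1)^k=(a,\rho(a)^{k-1},1)\qquad\text{for }k\geq1.
\end{equation}
So $(a,1,1)$ has the period of $\rho(a)$, and its index is larger by one.

Let $P\sse\{1,\dots,n\}$ be the set of periods of elements of $M$. Each group $\Z/p\Z$ with $p\in P$ divides $M$. Start with $L=\{1\}$ and, for each $p\in P$ in turn, replace $L$ by $\Rees(\Z/p\Z,L,1)$. The new monoid contains $\Z/p\Z$ and the copy $\{1\}\times L\times\{1\}$ of $L$. After at most $n$ steps, $L$ has an element $y_p$ of period $p$ for every $p\in P$.

Since $\abs S\geq n$, some $\rho:S\to L$ takes all the values $y_p$. By (\ref{eq:shift}), passing to $\Rees(S,L,\rho)$ raises all their indices simultaneously. Repeating this $n$ times gives a common counter.

If $x$ has index $i<n$ and period $p$, start with a generator of $\Z/p\Z$ and apply (\ref{eq:shift}) $i$ times with $N=\{1\}$. This tree has $i+1$ leaves.
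\end{proof}

We now view $M$ as an alphabet and write $[u]\in M$ for the product of a word $u\in M^*$. A monoid $L$ \emph{evaluates} a set $W\sse M^*$ if there is a homomorphism $\theta:M^*\to L$ such that $\theta(u)=\theta(v)$ implies $[u]=[v]$ for all $u,v\in W$. If $L$ evaluates $M^*$, then $M$ divides $L$.

Let $I$ be empty or an ideal of $M$, and let $J$ be a $\cJ$-class outside $I$ such that $I\cup J$ is an ideal. For $X\sse J$ define
\[
W_X=\{u\in(I\cup X)^*\mid\text{the product of any two adjacent letters of $u$ lies in }I\}.
\]
Note that $W_\emptyset=I^*$. One step suffices to enlarge $X$ by one element.

\begin{lemma}\label{lem:letter}
Let $x\in X\sse J$ and let $C$ be a counter for $x$. If $L$ evaluates $W_{X\sm\{x\}}$, then some $\Rees(C^\sharp,L,\rho)$ evaluates $W_X$.
\end{lemma}

\begin{proof}
Let $\theta:M^*\to L$ be the given homomorphism. In $C^\sharp$ put $\bar x=(1,\hat x,1)$, and $\bar y=(1,1,y)$ for $y\in M\sm\{x\}$. For $k\geq0$, the element $\bar x^k$ determines $[x^k]$, and $\bar x^k\bar y=(1,\hat x^k,y)$ determines $[x^ky]$. So there is a mapping $\rho:C^\sharp\to L$ with $\rho(\bar x^k\bar y)=\theta([x^ky])$, where $[x^ky]$ is read as a single letter. Define $\theta':M^*\to\Rees(C^\sharp,L,\rho)$ by
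\[
\theta'(x)=\bar x,\qquad\theta'(y)=(\bar y,1,1)\quad\text{for }y\neq x.
\]

Let $u\in W_X$. If $u=x^k$, then $\theta'(u)=\bar x^k$ lies in $C^\sharp$ and determines $[u]$. Otherwise write $u=x^{k_0}y_0\cdots x^{k_m}y_m\,x^k$ with $y_i\neq x$, and put $z_i=[x^{k_i}y_i]$. Then
\[
\theta'(u)=\bigl(\bar x^{k_0}\bar y_0,\ \theta(z_1\cdots z_m),\ \bar x^k\bigr).
\]
We have $z_i=y_i$ if $k_i=0$, and $z_i\in I$ otherwise. Every product $z_iz_{i+1}$ lies in $I$, since it has two adjacent letters of $u$ as a factor. Thus the word $z_1\cdots z_m$ belongs to $W_{X\sm\{x\}}$. The three components of $\theta'(u)$ therefore determine $z_0$, $[z_1\cdots z_m]$ and $[x^k]$, and hence $[u]$.
\end{proof}

If $J$ is not regular, then $W_J=(I\cup J)^*$. For a regular class we need its group.

\begin{lemma}\label{lem:runs}
Let $J$ be regular with maximal subgroup $G$. If $L$ evaluates $W_J$, then some $\Rees\bigl(\{1\}^\sharp,\Rees(G^\sharp,L,\rho),\rho'\bigr)$ evaluates $(I\cup J)^*$.
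\end{lemma}

\begin{proof}
Call a pair $(a,b)$ \emph{smooth} if $a,b,ab\in J$. Every other pair of elements of $I\cup J$ satisfies $ab\in I$. A \emph{run} is a nonempty word over $I\cup J$ in which all pairs of adjacent letters are smooth.

By the theorem of Rees, the elements of $J$ have coordinates $a=(i_a,g_a,\lambda_a)$ with $g_a\in G$, and every smooth pair satisfies $ab=(i_a,g_a\,p_{\lambda_a,i_b}\,g_b,\lambda_b)$ for a sandwich entry $p_{\lambda_a,i_b}\in G$. Put $\gamma(a,b)=g_a\,p_{\lambda_a,i_b}$. To a run $r=a_1\cdots a_k$ we assign
\[
\kappa(r)=\bigl(a_1,\ \gamma(a_1,a_2)\cdots\gamma(a_{k-1},a_k),\ a_k\bigr)\in G^\sharp.
\]
The value $\kappa(r)$ determines $[r]$. Indeed, if $a_1\in I$, then $r=a_1$. Otherwise $[r]=(i_{a_1},g\,g_{a_k},\lambda_{a_k})$, where $g$ is the middle component of $\kappa(r)$.

Let $\theta:M^*\to L$ be the given homomorphism. Choose $\rho:G^\sharp\to L$ with $\rho(\kappa(r))=\theta([r])$ for all runs $r$. In $L'=\Rees(G^\sharp,L,\rho)$ define, for $a,b\in I\cup J$,
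\[
\tau(a)=(\kappa(a),1,1),\qquad
\eta(a,b)=\begin{cases}\kappa(ab)\in G^\sharp&\text{if $(a,b)$ is smooth,}\\ \tau(a)&\text{otherwise.}\end{cases}
\]
Let $u=a_1\cdots a_t$ be a nonempty word over $I\cup J$ and let $u=r_0\cdots r_m$ be its factorization into maximal runs. Then
\begin{equation}\label{eq:runs}
\eta(a_1,a_2)\cdots\eta(a_{t-1},a_t)\,\tau(a_t)=\prod_{i=0}^m(\kappa(r_i),1,1)=\bigl(\kappa(r_0),\ \theta([r_1]\cdots[r_m]),\ 1\bigr).
\end{equation}
The pair of letters at the border of two maximal runs is not smooth. Hence the word $[r_1]\cdots[r_m]$ lies in $W_J$, and (\ref{eq:runs}) determines $[u]$.

It remains to supply the pairs. In $\{1\}^\sharp$ put $\tilde a=(a,1,a)$, so that $\tilde a\tilde b=(a,1,b)$. Choose $\rho':\{1\}^\sharp\to L'$ with $\rho'(\tilde a\tilde b)=\eta(a,b)$ and let $\theta'(a)=(\tilde a,1,\tilde a)$. Then
\[
\theta'(u)=\bigl(\tilde a_1,\ \eta(a_1,a_2)\cdots\eta(a_{t-1},a_t),\ \tilde a_t\bigr),
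\]
which determines (\ref{eq:runs}). Among the words over $I\cup J$, only the empty word is mapped to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The case $n=1$ is trivial. Otherwise choose a chain $\emptyset=I_0\subset I_1\subset\dots\subset I_q=M$ in which each $I_{j+1}$ is an ideal obtained by adding one $\cJ$-class to $I_j$. The trivial group evaluates $I_0^*$. To pass from $I_j^*$ to $I_{j+1}^*$, apply Lemma~\ref{lem:letter} once for each new element, and then Lemma~\ref{lem:runs} if the new class is regular. The last monoid evaluates $M^*$, so we may replace it by its divisor $M$.

Building $S$, $\{1\}^\sharp$, a common counter $C$ and $C^\sharp$ takes at most $\ell+2n+2$ steps. Each element of $M$ costs one further step. Each regular class costs three, including the one for $G^\sharp$. The total is at most $6n+\ell+2\leq8n$.

For the tree, use a separate counter for each element and a fresh copy of $S$ whenever it is needed. A copy of $S$ has $\ell+1$ leaves. Each application of Lemma~\ref{lem:letter} adds at most $n+\ell+1$ leaves, and each application of Lemma~\ref{lem:runs} adds $2(\ell+2)$ leaves. This gives $n^2+O(n\log n)$ leaves.

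For the lower bound, note that $(a,x,b)^k=(a,(x\rho(ba))^{k-1}x,b)$ in every Rees extension. So a step raises the largest index of an element by at most one. Elements of groups have index $0$. Therefore the monoid $\{1,x,\dots,x^{n-1}\}$ with $x^{n-1}=x^n$ needs at least $n-1$ steps.
\end{proof}

\section{A lower bound for local trees}\label{sec:lower}

This section proves Theorem~\ref{thm:local}(\ref{it:lower}). For $k\geq1$ and $d\geq2$ consider the commutative aperiodic monoid
\[
Q_{k,d}=\{1,0\}\cup\bigl(\{1,\dots,d-1\}\times\Z/k\Z\bigr)
\]
with identity $1$ and zero $0$. The product of $(i,g)$ and $(j,h)$ is $(i+j,g+h)$ if $i+j<d$, and $0$ otherwise. Put $\deg1=0$, $\deg(i,g)=i$ and $\deg0=d$.

\begin{proposition}\label{prop:pascal}
If a submonoid $Q$ of $Q_{k,d}$ has at least $a$ elements of degree one, then every local decomposition tree of $Q$ has at least $\binom{a+d-2}{a}$ leaves.
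\end{proposition}

\begin{proof}
We use induction on the size of the tree. For $a=0$ or $d=2$ the bound is $1$, so let $a\geq1$ and $d\geq3$. Then $Q$ is not a group, and the root has children $N$ and $Q_c$ such that $Q$ divides $R=\LocRees(N,Q_c)$.

Every $x\in Q$ of degree one satisfies $x^{d-1}\neq x^d$. Taking preimages, we find at least $a$ elements $z\in R$ with $z^{d-1}\neq z^d$. If such a $z$ lies in $N$, it has degree one. Otherwise $z=(u,y,v)$ with $y\in cQ$. Since $y\circ cmc\circ y'=ymy'$ for $y,y'\in Q_c$, we have
\[
z^j=(u,\ y(vuy)^{j-1},\ v)\qquad\text{for }j\geq1.
\]
The middle component of $z^{d-1}$ cannot be $0$, so
\[
(d-1)\deg y+(d-2)(\deg u+\deg v)\leq d-1.
\]
As $\deg y\geq\deg c\geq1$, this forces $\deg c=1$ and $z=(1,c,1)$.

If $\deg c\geq2$, it follows that $N$ has at least $a$ elements of degree one. The left subtree alone is then large enough by induction.

If $\deg c=1$, then $N$ has at least $a-1$ elements of degree one. By commutativity, $x\mapsto cx$ maps $Q$ homomorphically onto $Q_c$. It identifies two distinct elements exactly when both have degree at least $d-1$. So $Q_c$ is isomorphic to a submonoid of $Q_{k,d-1}$ with at least $a$ elements of degree one. By induction, the two subtrees together have at least
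\[
\binom{a+d-3}{a-1}+\binom{a+d-3}{a}=\binom{a+d-2}{a}
\]
leaves.
\end{proof}

The monoid $Q_{k,k+2}$ has $k^2+k+2$ elements, of which $k$ have degree one. This gives Theorem~\ref{thm:local}(\ref{it:lower}).

\section{Upper bounds for local trees}\label{sec:upper}

Let $U$ be the group of units of $M$. A \emph{basis} of $M$ is a set $A$ of nonunits which is minimal subject to $U\cup A$ generating $M$. It is empty if and only if $M$ is a group.

We build local trees by the following scheme. Every node $M$ carries a basis $A$. If $A\neq\emptyset$, we select a \emph{pivot} $c\in A$. The left child is the submonoid generated by $U\cup(A\sm\{c\})$. It is proper, and it carries the basis $A\sm\{c\}$. The right child is $M_c$ with a basis of our choice. The two upper bounds differ in how these choices are made.

\subsection{Commutative monoids}

\begin{proof}[Proof of Theorem~\ref{thm:local}(\ref{it:comm})]
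Take a pivot $c$ which is $\cJ$-minimal in $A$. Since $x\mapsto cx$ maps $M$ homomorphically onto $M_c$, we can choose the basis of $M_c$ inside $cA$. Thus the size of the basis never grows along a branch.

Every nonunit of $M_c$ lies strictly $\cJ$-below $c$ in $M$. It is therefore a nonunit of $M$ outside $A$. So moving to the right child lowers the number of nonunits by at least $\abs A$, and moving to the left child does not raise it.

Given a leaf, record $\abs A$ at every node where its branch moves to the right. The result is a nonincreasing sequence of positive integers with sum at most $n$. It determines the leaf, because a move to the left lowers $\abs A$ by exactly one. Hence the number of leaves is at most $\sum_{m=0}^np(m)$, where $p$ is the partition function. The claim follows from $p(m)\leq e^{\pi\sqrt{2m/3}}$ \cite[Theorem 14.5]{Apo76}.
\end{proof}

\subsection{Arbitrary monoids}

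In general $M_c$ may need more generators than $M$, so we use a different measure of progress. The \emph{defect} of $x\in M$ is $\delta(x)=\abs{M\sm xM}$. Since $xM\sm xyM\sse x(M\sm yM)$, we have
\begin{equation}\label{eq:defect}
\abs{xM\sm xyM}\leq\delta(y)\qquad\text{and}\qquad\delta(xy)\leq\delta(x)+\delta(y).
\end{equation}
The next lemma shows that a monoid with generators of small defect is almost a nilpotent extension of its minimal ideal.

\begin{lemma}\label{lem:ideal}
Let $s\geq1$ and let $M$ be generated by a set $B$ of elements of defect at most $s$. Then $M$ has an ideal $Y$ with $\abs{M\sm Y}\leq2s^4$ and $Y^{\abs M}\sse K(M)$.
\end{lemma}

\begin{proof}
Write $K=K(M)$. We may assume $B\neq\emptyset$. Let $R$ be an $\cR$-class outside $K$. It is not a right ideal, so $xa\notin R$ for some $x\in R$ and $a\in B$. Then $R\sse xM\sm xaM$, and (\ref{eq:defect}) yields $\abs R\leq s$. In particular, for every $z\in R$ there is a word $w\in B^*$ of length at most $s$ with $zw\notin R$.

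Next, let $J\neq K$ be a regular $\cJ$-class. We claim that $J\not\sse aM$ for some $a\in B$. Suppose that $J\sse aM$. Given $x=ay\in J$, choose an idempotent $f\mathrel{\cL}x$. Then $x=a(yf)$ and $yf\in J$. Thus $J\sse aJ$, and $aJ=J$ by finiteness. If this held for all $a\in B$, then $J$ would be a left ideal and would meet $K$. This proves the claim.

Each $aM$ is a union of $\cR$-classes. So in every regular $\cJ$-class other than $K$ we can select an $\cR$-class which is disjoint from some $aM$ with $a\in B$. Let $\Omega$ be the union of the selected classes. There are at most $s+1$ distinct sets $aM$ with $a\in B$: if $aM$ is minimal among them, then every $b\in B$ with $bM\neq aM$ lies outside $aM$. Hence $\abs\Omega\leq s(s+1)\leq2s^2$.

We construct a word $w\in B^*$ such that, for every $z\in\Omega$, the element $zw$ is not $\cR$-equivalent to $z$. Start with the empty word, treat the elements of $\Omega$ one after the other, and append at most $s$ letters for each of them. Appending further letters never leads back into an $\cR$-class which has been left. We obtain $\abs w\leq2s^3$, and so $\delta(w)\leq2s^4$. The ideal $Y=MwM$ satisfies $\abs{M\sm Y}\leq2s^4$.

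Suppose that $Y$ contains an idempotent outside $K$. Then it contains its whole $\cJ$-class, and thus an idempotent $e\in\Omega$. Write $e=uwv$. From $e=euwv$ we see that $z=eu$ and $zw$ are both $\cR$-equivalent to $e$. This contradicts the choice of $w$. So all idempotents of $Y$ lie in $K$.

Finally, in a product of $\abs M$ elements of $Y$, two of the $\abs M+1$ prefixes have the same value $x$. Hence $x=xy$ for some $y\in Y$. The idempotent power of $y$ lies in $K$, so $x$ and the whole product lie in $K$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $s\geq1$ and let $M_1,\dots,M_t$ be monoids with at most $n$ elements. Suppose that each $M_i$ is generated by elements of defect at most $s$ which lie outside $K(M_i)$. Suppose also that, for $i<t$, the monoid $M_{i+1}$ is a homomorphic image of a proper submonoid $P_i$ of $M_i$. Then
\[
t\leq2s^4+2s\lceil\log_2n\rceil+1.
\]
\end{lemma}

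\begin{proof}
Let $\ell=\lceil\log_2n\rceil$ and let $Y$ be the ideal of $M_1$ given by Lemma~\ref{lem:ideal}. For $0\leq j\leq\ell$ put $Y_{1,j}=Y^{2^j}$, and let $Y_{i+1,j}$ be the image of $Y_{i,j}\cap P_i$ in $M_{i+1}$. By induction on $i$, each $Y_{i,j}$ is empty or an ideal of $M_i$, and
\[
(Y_{i,j})^2\sse Y_{i,j+1}\quad(j<\ell),\qquad Y_{i,\ell}\sse K(M_i).
\]
Put $g(i,j)=\abs{M_i\sm Y_{i,j}}$. Then $g(1,0)\leq2s^4$, and
\begin{equation}\label{eq:mono}
g(i+1,j)\leq\abs{P_i\sm Y_{i,j}}\leq g(i,j).
\end{equation}

Let $i<t$. Since $P_i$ is proper, it misses one of the given generators $a$ of $M_i$. We have $a\notin Y_{i,\ell}$. Charge $i$ to the least $j$ with $a\notin Y_{i,j}$. For this $j$ the second inequality in (\ref{eq:mono}) is strict. Hence at most $2s^4$ indices are charged to $j=0$.

If $i$ is charged to $j\geq1$, then $a\in Y_{i,j-1}$. So $a^2M_i\sse Y_{i,j}$, and $g(i,j)\leq\delta(a^2)\leq2s$. As $g(\,\cdot\,,j)$ never increases and drops at every charge, at most $2s$ indices are charged to $j$. Summing over $j$ gives $t-1\leq2s^4+2s\ell$.
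\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(\ref{it:upper})]
At a node $M'$ with basis $A$, take a pivot $c\in A$ for which $\abs{M'_c}$ is smallest. Call $\abs{M'}-\abs{M'_c}$ the \emph{cost} of the node. We need two observations.

First, the defect of every $a\in A$ is at most the cost, because $\abs{aM'}\geq\abs{M'_a}\geq\abs{M'_c}$. Units have defect $0$.

Second, if some $a\in A$ lies in $K(M')$, then $M'_c$ is a group. Indeed, $M'_a$ is then an $\cH$-class of $K(M')$. The set $M'_c$ is a union of $\cH$-classes, and it meets $K(M')$. By the choice of $c$ it is a single $\cH$-class, so all its elements are units of $M'_c$.

Consider a branch from the root to a leaf. Let $M_1,\dots,M_m$ be the nodes at which it moves to the right. Let $r_0$ be the number of moves to the left before $M_1$, and let $r_i$ be the number of consecutive moves to the left after the $i$-th move to the right. The sequence $(r_0,\dots,r_m)$ determines the leaf. Its length and its entries are at most $n$. We show that few entries are nonzero.

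Put $s=\lceil n^{1/5}\rceil$. The costs of $M_1,\dots,M_m$ add up to at most $n$, so at most $n/s$ of them exceed $s$. Now consider those $i\geq1$ for which $r_i>0$ and $M_i$ has cost at most $s$. For such an $i$, neither $M_i$ nor its right child is a group. By the two observations, $M_i$ is generated by elements of defect at most $s$ outside $K(M_i)$.

The right child of $M_i$ is a homomorphic image of a submonoid of $M_i$, and the branch continues to a proper submonoid of this child. Therefore every later $M_j$ is a homomorphic image of a proper submonoid of $M_i$. So Lemma~\ref{lem:chain} applies to the subsequence of these $M_i$. Altogether, the number of nonzero entries is at most
\[
b=\lfloor n/s\rfloor+2s^4+2s\lceil\log_2n\rceil+2=O(n^{4/5}).
\]
The sequence is specified by its length and by at most $b$ pairs consisting of a position and a value. Hence there are at most $(n+1)^{2b+1}$ leaves.
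\end{proof}

\section{Applications}\label{sec:appl}

The questions in \cite{DF17} are stated in terms of the number of nonunits. Let $t(n)$ be the largest value of $T(M)$ over all monoids with at most $n$ nonunits. Define $t_{\mathrm{com}}(n)$ in the same way for commutative monoids. A tree with $T$ leaves has $2T-1$ nodes, so it does not matter which of the two we count.

\begin{corollary}\label{cor:answer}
We have
\[
2^{(2-o(1))\sqrt n}\leq t_{\mathrm{com}}(n)\leq2^{O(\sqrt n)}
\qquad\text{and}\qquad
t_{\mathrm{com}}(n)\leq t(n)\leq2^{O(n^{4/5}\log n)}.
\]
In particular, local decomposition trees admit no polynomial bound, even for commutative monoids, and the bound $O(3^{n/3})$ is not optimal.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:local}(\ref{it:lower}) and $\binom{2k}{k}\geq4^k/(2k+1)$. For the upper bounds, let $M$ have at most $n$ nonunits. In the scheme of Section~\ref{sec:upper}, the leftmost branch has at most $n$ inner nodes. The right child of each of them consists of nonunits of $M$, so it has at most $n$ elements. Apply Theorem~\ref{thm:local} to these children.
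\end{proof}

Local and arbitrary Rees extensions generate the same variety $\overline{\bfH}$ from a variety of groups $\bfH$ \cite{DW16}. Combining our two theorems separates them by size.

\begin{corollary}
There are commutative aperiodic monoids with arbitrarily large numbers $n$ of elements which have decomposition trees with $O(n^2)$ leaves, but whose local decomposition trees all have at least $2^{(2-o(1))\sqrt n}$ leaves.
\end{corollary}

\section{Summary}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
& earlier bound & lower bound & upper bound\\ \hline
steps in a synthesis & $O(3^{n/3})$ & $n-1$ & $8n$\\ \hline
leaves in a tree & $O(3^{n/3})$ & $n$ & $n^2+O(n\log n)$\\ \hline
local tree, commutative & $O(3^{n/3})$ & $2^{\Omega(\sqrt n)}$ & $2^{O(\sqrt n)}$\\ \hline
local tree & $O(3^{n/3})$ & $2^{\Omega(\sqrt n)}$ & $2^{O(n^{4/5}\log n)}$\\ \hline
\end{tabular}
\caption{Worst-case bounds for monoids with $n$ elements. The earlier bound is from \cite{Wal16} and improves the bound $2^n-1$ of \cite{DW16}.}\label{tab:summary}
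\end{table}

Table~\ref{tab:summary} collects the results. The length of a synthesis is now known up to a constant factor, and the size of local trees for commutative monoids up to a constant factor in the exponent. We do not know whether $2^{O(\sqrt n)}$ leaves suffice for local trees of all monoids. Our lower bound counts leaves, so it also leaves open whether polynomially many local extensions suffice when intermediate monoids may be reused.

\begin{thebibliography}{99}

\bibitem{AK16}
J.~Almeida and O.~Kl{\'i}ma.
On the irreducibility of pseudovarieties of semigroups.
\emph{Journal of Pure and Applied Algebra}, 220(4):1517--1524, 2016.

\bibitem{Apo76}
T.~M. Apostol.
\emph{Introduction to Analytic Number Theory}.
Springer, 1976.

\bibitem{DF17}
V.~Diekert and L.~Fleischer.
Church-Rosser systems, codes with bounded synchronization delay and local Rees extensions.
In \emph{WORDS 2017}. arXiv:1707.00101.

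\bibitem{DK16}
V.~Diekert and M.~Kufleitner.
A survey on the local divisor technique.
\emph{Theoretical Computer Science}, 610:13--23, 2016.

\bibitem{DW16}
V.~Diekert and T.~Walter.
Characterizing classes of regular languages using prefix codes of bounded synchronization delay.
arXiv:1602.08981, 2016.

\bibitem{Kuf08}
M.~Kufleitner.
The height of factorization forests.
In \emph{MFCS 2008}, LNCS 5162, pages 443--454. Springer, 2008.

\bibitem{Lot83}
M.~Lothaire.
\emph{Combinatorics on Words}.
Addison-Wesley, 1983.

\bibitem{RA73}
J.~Rhodes and D.~Allen, Jr.
Synthesis of the classical and modern theory of finite semigroups.
\emph{Advances in Mathematics}, 11:238--266, 1973.

\bibitem{RS09}
J.~Rhodes and B.~Steinberg.
\emph{The $q$-theory of Finite Semigroups}.
Springer, 2009.

\bibitem{Sch65}
M.-P. Sch\"utzenberger.
On finite monoids having only trivial subgroups.
\emph{Information and Control}, 8:190--194, 1965.

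\bibitem{Sch74}
M.-P. Sch\"utzenberger.
Sur les mono\"\i des finis dont les groupes sont commutatifs.
\emph{RAIRO Informatique Th\'eorique}, 8(R-1):55--61, 1974.

\bibitem{Sim90}
I.~Simon.
Factorization forests of finite height.
\emph{Theoretical Computer Science}, 72:65--94, 1990.

\bibitem{Wal16}
T.~Walter.
PhD thesis, Universit\"at Stuttgart, 2016. Cited after \cite{DF17}.

\end{thebibliography}
\end{document}
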